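# Sharp rates for recovering a diffusion coefficient from one interior measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the coefficient in $-\nabla\cdot(q\nabla u)=f>0$ can be recovered from one noisy observation of $u$. For $H^s$ coefficients and $L^2$ noise of size $\delta$, the optimal rate is $\delta^{s/(s+2)}$. This holds exactly on smooth domains, and with an arbitrarily small loss in the exponent on every convex domain. No source condition and no assumption on critical points are needed. Finite element Tikhonov methods attain this exponent. In particular, the sharp exponent for the elliptic scheme of Jin and Zhou is $1/3$, and the same upper bound holds for their parabolic scheme. For white noise of level $\varepsilon$ and large $s$, Tikhonov regularization attains the minimax rate $\varepsilon^{2s/(2s+d+3)}$ on every smooth domain, up to a logarithm that is sometimes necessary.

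## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain, and let $f\in L^\infty(\Omega)$ satisfy $f\ge c_f>0$. For fixed $0<c_0<c_1$ put
$$\mathcal A=\{q\in H^1(\Omega):c_0\le q\le c_1\},\qquad A_q=-\nabla\cdot(q\nabla\,\cdot\,).$$
Let $u(q)\in H_0^1(\Omega)$ solve $A_qu(q)=f$. The true coefficient is $a\in\mathcal A$, and $u=u(a)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\Omega)$.

Given data $z$ with $\|z-u\|\le\delta$, the standard reconstruction is
$$q_h^*\in\operatorname*{argmin}_{q\in\mathcal A\cap V_h}\ \|u_h(q)-z\|^2+\gamma\|\nabla q\|^2. \tag{1.1}$$
Here $V_h$ is the continuous piecewise linear space on a quasi-uniform mesh of size $h$, and $u_h(q)$ is the Galerkin solution in $X_h=V_h\cap H_0^1$.

### Previous results

**Finite elements.** Jin and Zhou [JZ] analysed (1.1) on convex polyhedra for $a\in H^2\cap W^{1,\infty}$, building on the stability argument of Bonito, Cohen, DeVore, Petrova and Welper [B+]. With $\gamma\asymp\delta^2$ and $h\asymp\delta^{1/2}$ they obtained the rate $\delta^{1/(4+4\beta)}$, provided
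$$a|\nabla u|^2+fu\ge c\operatorname{dist}(\cdot,\partial\Omega)^\beta.$$
This condition always holds with $\beta=2$, which gives $\delta^{1/12}$. It can fail on a square for every $\beta<2$ [B+]. Jin and Zhou left sharp error estimates as an open problem. The best-case exponent $1/4$ persists in recent work on related models [HJZ]; see [CJQZ] for a survey.

**Smoother coefficients.** Falk [F] obtained the exponent $(s-1)/(s+1)$ for a Neumann problem without critical points. For large $s$ on smooth domains, the stability estimate of Nickl, van de Geer and Wang [NGW] gives the same exponent in our setting.

**White noise.** The rate $\varepsilon^{2(s-1)/(2s+d+2)}$ is proved in [NGW]; see also [W]. Reiß and Wang recently found the minimax rate, up to logarithms, on local Hölder–Zygmund classes around the constant coefficient on a ball. I know their work only through the account in [LCH], and claim no priority for the exponent in that setting.

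### New results

We work under either of two hypotheses.

- **(C)** $\Omega$ is convex and $a\in W^{1,\infty}$.
- **(S)** For some $\alpha>0$, $\partial\Omega\in C^{2,\alpha}$, $a\in C^{1,\alpha}(\overline\Omega)$ and $f\in C^{\alpha}(\overline\Omega)$.

Under (C), $\kappa\in(0,1/3)$ is arbitrary. Under (S), $\kappa=0$. Constants in upper bounds depend only on the fixed parameters, including $\kappa$, and on the norms named in the hypotheses.

**Theorem 1 (stability).** *Assume (C) or (S). For all $q\in\mathcal A$ and $0<\ell\le1$,*
$$\|q-a\|\le C\ell^{-\kappa}\big(\ell^{-2}\|u(q)-u\|+\ell\|q-a\|_1\big). \tag{1.2}$$
*If $s\ge1$ and $\|q-a\|_s\le M$, then*
$$\|q-a\|\le C\|u(q)-u\|^{\frac{s}{s+2}-\kappa}.$$

**Theorem 2 (finite elements).** *Let $\Omega$ be a convex polyhedron, $d\le3$, $a\in W^{1,\infty}$, and $h\le C\delta^{1/2}$.*

*(a) If $a\in H^2$ and $c\delta^2\le\gamma\le1$, every minimizer of (1.1) satisfies*
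$$\|q_h^*-a\|\le C\gamma^{-\kappa}\big(\delta\gamma^{-1/3}+\gamma^{1/4}\big). \tag{1.3}$$
*If $\partial_na=0$ on $\partial\Omega$, then $\gamma^{1/4}$ can be replaced by $\gamma^{1/3}$.*

*(b) Let $s\ge1$ and $a\in H^s$. Let $Q\subset\mathcal A\cap H^s$ contain some $\bar q$ with $\|\bar q\|_s\le C$ and*
$$\|\bar q-a\|+h\|\bar q-a\|_{L^\infty}\le Ch^2. \tag{1.4}$$
*Then every minimizer of $\|u_h(q)-z\|^2+\delta^2\|q\|_s^2$ over $Q$ has $L^2$ error at most $C\delta^{s/(s+2)-\kappa}$.*

*(c) Part (a) also holds for the parabolic scheme of [JZ], under the hypotheses in Section 4.2.*

Up to the arbitrarily small loss, (a) gives $\delta^{1/3}$ with exactly the parameters of [JZ]. It gives $\delta^{3/7}$ with $\gamma=\delta^{12/7}$, and $\delta^{1/2}$ with $\gamma=\delta^{3/2}$ if $\partial_na=0$. Part (b) gives $\delta^{1/2}$ for every $a\in H^2\cap W^{1,\infty}$. If $s\ge2$ and $c_0<a<c_1$ on $\overline\Omega$, one may take $Q$ to be the admissible tensor-product splines of width $h$ and degree $\lceil s\rceil$.

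Next suppose that we observe $Y=u(a)+\varepsilon W$, where $W$ is Gaussian white noise on $L^2(\Omega)$. Put $k=\lfloor d/2\rfloor+1$ and
$$\mathcal Q=\{a\in\mathcal A:\|a\|_s\le M\},\qquad \mathcal B=\{q\in H^s:q\ge c_0/2,\ \|q\|_{k+1}\le2M\}.$$
Let $\hat q$ be a measurable minimizer over $\mathcal B$ of the Tikhonov functional
$$\|u(q)\|^2-2\langle Y,u(q)\rangle+\ell^{2s+4}\|q\|_s^2.$$

**Theorem 3 (white noise).** *Let $\Omega$ and $f$ be smooth, and let $s\ge d+10$ be an integer. Take $\ell^{2s+d+3}=\varepsilon^2\log(1/\varepsilon)$. For small $\varepsilon$,*
$$\sup_{a\in\mathcal Q}\mathbb E\|\hat q-a\|^2\le C\big(\varepsilon^2\log(1/\varepsilon)\big)^{\frac{2s}{2s+d+3}}. \tag{1.5}$$
*On any subclass where $\int_\Omega|\nabla u(a)|^{-1}$ is bounded, the logarithm can be omitted from both $\ell$ and (1.5).*

The integral is finite, for example, when all critical points are nondegenerate.

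**Theorem 4 (optimality).** *Assume (C) or (S). Suppose that on some ball in $\Omega$, both $a$ and $f$ are smooth and $c_0<a<c_1$. Fix $s\ge1$ and $M>0$. For small $\delta$ and $\varepsilon$ the following hold.*

*(a) There is $q\in\mathcal A$ with $\|q-a\|_s\le M$, $\|u(q)-u\|\le\delta$ and $\|q-a\|\ge c\delta^{s/(s+2)}$. Hence no method improves the exponent in Theorem 2(b).*

*(b) In Theorem 2(a), take $\gamma=\delta^2$ and $h\le c\delta^{1/2}$, with $c$ small. There are data with $\|z-u\|\le\delta$ for which every minimizer satisfies $\|q_h^*-a\|\ge c\delta^{1/3}$.*

*(c) In white noise, the minimax mean squared error over $\{q\in\mathcal A:\|q-a\|_s\le M\}$ is at least $c\varepsilon^{4s/(2s+d+3)}$. If $\Omega$ is a spherical shell, $a$ and $f$ are constant and $s\ge2$ is an integer, it is at least a constant times the right side of (1.5).*

Three things are not settled here: whether the loss $\kappa$ can be removed on nonsmooth convex domains, whether (1.1) itself reaches $\delta^{1/2}$ when $\partial_na\ne0$, and the smallest admissible $s$ in Theorem 3.

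### Method and notation

Throughout,
$$\rho=\operatorname{dist}(\cdot,\partial\Omega),\qquad b=a\nabla u,\qquad E=q-a,\qquad e=E/a.$$
Thus $\nabla\cdot b=-f$, and the data control $\nabla\cdot(eb)$ in a norm of order $-2$.

The arguments of [B+, JZ] test this expression with $eu$. We keep their energy identity and make two changes. We mollify on both sides of the weight, and estimate the resulting commutator in the manner of Friedrichs and DiPerna–Lions [DL]. We also replace the weight $u$ by one whose positivity does not degenerate at corners.

Under (C) or (S), the maps $A_q^{-1}:L^2\to H^2$ are uniformly bounded for uniformly Lipschitz $q\in\mathcal A$ [G]. We use this without further comment.

## 2. The weight

**Lemma 5.** *For each $0<\ell\le1$ there is a locally Lipschitz $\phi\ge0$ such that, at almost every $x$ with $\rho(x)\ge2\ell$,*
$$f\phi+b\cdot\nabla\phi\ge1, \tag{2.1}$$
$$\phi+\rho|\nabla\phi|+\phi\Big(\frac{|b|}{\rho}+\frac1\ell\operatorname*{osc}_{B(x,\ell)}b\Big)\le L:=C\ell^{-\kappa/2}. \tag{2.2}$$

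*Proof.* Under (S), $b$ is Lipschitz, $u\le C\rho$, and $fu+a|\nabla u|^2\ge c$ by [B+, Lemma 3.3]. So we can take $\phi=Cu$.

Assume (C), and put $\sigma=\kappa/6$. Let $U$ solve $-\Delta U=1$ with zero boundary values. We use two classical facts.

- On a bounded convex domain, $V=\sqrt U$ is concave [K].
- On a Lipschitz epigraph, two comparable positive harmonic functions that vanish continuously on the boundary are proportional. Indeed, by the boundary Harnack principle [JK], their bounded quotient has oscillation at most $C(r/r')^{\alpha}$ on a boundary ball of radius $r$, for every $r'>2r$ and some $\alpha>0$.

**Step 1: elementary bounds.** Comparison with an inscribed ball and a supporting slab gives $\rho^2/(2d)\le U\le C\rho$. Set
$$N=U/\rho^2\ge1/(2d),\qquad p=\rho|\nabla V|/V,\qquad P=4|\nabla V|^2=4p^2N.$$
Concavity and positivity of $V$ give $p\le1$. Hence $|\nabla U|\le2U/\rho\le C$. Concavity also gives
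$$\nabla U\cdot\nabla P=16V\,\nabla^2V(\nabla V,\nabla V)\le0. \tag{2.3}$$

We have $A_aU\le C$. For a large constant $\lambda$ we also have
$$A_a\big(1-\exp(-\lambda U)\big)=\lambda\exp(-\lambda U)\big(a-\nabla a\cdot\nabla U+\lambda a|\nabla U|^2\big)\ge c.$$
The comparison principle therefore gives $cU\le u\le CU$.

Fix $x\in\Omega$ and rescale:
$$\hat U(y)=\frac{U(x+\rho(x)y)}{U(x)},\qquad \hat u(y)=\frac{u(x+\rho(x)y)}{U(x)}.$$
Extend both by zero outside the rescaled domain $\hat\Omega\supset B_1$. Concavity gives $\hat U(y)\le(1+p(x)|y|)^2$. The rescaled equations have right sides of size $O(1/N(x))$, and $\Delta\hat U\ge-1/N(x)$ on all of $\mathbb R^d$.

Interior estimates bound $\hat U$ in $C^2(B_{1/2})$ and $\hat u$ in $C^{1,1-\sigma}(B_{1/2})$. Consequently
$$|\nabla u|\le CN\rho,\qquad |\nabla P|\le CN/\rho,\qquad \operatorname*{osc}_{B(x,\ell)}b\le CN\ell^{1-\sigma}\ \text{ if }\rho\ge2\ell. \tag{2.4}$$
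In particular $\nabla u$ is bounded.

The set $\hat\Omega$ lies in a half-space whose boundary is at distance $1$ from the origin. It therefore fills at most a fraction $\vartheta=\vartheta(d)<1$ of $B_2$. The mean value inequality gives
$$1=\hat U(0)\le\vartheta(1+2p)^2+C/N.$$
Thus
$$p\ge c\quad\text{whenever }N\text{ is sufficiently large}. \tag{2.5}$$

**Step 2: the gradients align.** Write $\nabla u=(u/U)\nabla U+\xi$. We claim that
$$|\xi|/(N\rho)\to0\quad\text{uniformly as }N\to\infty. \tag{2.6}$$
The quotient equals $|\nabla\hat u(0)-\hat u(0)\nabla\hat U(0)|$. Take any points $x_n$ with $N(x_n)\to\infty$, allowing $a$ and $f$ to vary within their bounds. Then $\rho(x_n)\to0$, so along a subsequence the rescaled coefficients converge locally uniformly to a constant.

On each ball $B_r$ we have $\hat U_n\le C_r\operatorname{dist}(\cdot,\hat\Omega_n^c)$. To see this, choose coordinates at the nearest boundary point in which $\hat\Omega_n\subset\{y_d>0\}$. Then compare on the unit half-ball with a multiple of $|y'|^2+2dy_d-dy_d^2$.

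By Step 1, $|\nabla U|+|\nabla u|\le CU/\rho$. Hence $\hat U_n$ and $\hat u_n$ are locally uniformly Lipschitz on $\mathbb R^d$. A subsequence converges locally uniformly to comparable functions $U_\infty$ and $u_\infty$, and in $C^1$ near $0$.

The set $G=\{U_\infty>0\}$ is convex, contains $0$, and omits a point of the unit sphere. Both limits are harmonic in $G$ and vanish outside it. Moreover, $\sqrt{U_\infty}$ is concave in $G$.

Let $m(r)=\sup_{B_r}U_\infty$. Concavity gives $m(2r)\le4m(r)$. Subharmonicity gives
$$m(r)\le\frac{|G\cap B_{2r}|}{|B_r|}\,m(2r).$$
So $|G\cap B_{2r}|\ge|B_r|/4$ for all $r$. The recession cone of $G$, which is the decreasing limit of $\overline G/r$, therefore has positive measure and hence nonempty interior. Since $G\ne\mathbb R^d$, it follows that $G$ is a Lipschitz epigraph. Thus $u_\infty/U_\infty$ is constant, which proves (2.6).

**Step 3: construction.** For a large constant $K$, put
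$$\phi_0=\frac{u^\sigma}{\max(P,K)}.$$
Almost everywhere on $\{P\le K\}$ we have $b\cdot\nabla\phi_0\ge0$ and $f\phi_0\ge c_fu^\sigma/K$.

On $\{P>K\}$ we have $N>K/4$. By (2.3)–(2.6),
$$b\cdot\nabla\phi_0=a\phi_0\Big(\sigma\frac{|\nabla u|^2}{u}-\frac{\nabla u\cdot\nabla P}{P}\Big)\ge a\phi_0\,(c\sigma-o(1))\,N,$$
where $o(1)\to0$ as $K\to\infty$. Fix $K$ large. Since $P\le4N$, we obtain, almost everywhere in $\Omega$,
$$f\phi_0+b\cdot\nabla\phi_0\ge cu^\sigma\ge c\rho^{2\sigma}.$$
By (2.4) and (2.5), $\phi_0+\rho|\nabla\phi_0|\le C/N$. Hence $\phi=C\ell^{-2\sigma}\phi_0$ satisfies (2.1) and (2.2), with $L=C\ell^{-3\sigma}$. ∎

## 3. Stability

**Proposition 6.** *For every $e\in H^1\cap L^\infty$ and $0<\ell\le1$ there is $\varphi\in C_c^\infty(\Omega)$ such that*
$$\|e\|^2\le(eb,\nabla\varphi)+C\ell^{1-\kappa}\|e\|\|e\|_1, \tag{3.1}$$
$$\|\varphi\|_i\le C\ell^{-i-\kappa}\|e\|\quad(i=1,2),\qquad \|\nabla\varphi\|_{L^\infty}\le C\ell^{-1-\kappa}\|e\|_{L^\infty}. \tag{3.2}$$

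*Proof.* Let $J$ be convolution with a standard even mollifier $j_\ell$ supported in $B_\ell$; functions are extended by zero. Define
$$\chi=\min\{1,(\rho/\ell-2)_+\},\qquad\psi=\chi\phi,\qquad v=Je,\qquad\varphi=4J(\psi v).$$
Young's inequality gives (3.2).

Put $S=\|e\|\|e\|_1$, and assume $L\ge1$. The fundamental theorem of calculus, applied to $e^2$ in Lipschitz boundary charts, gives
$$\int_{\{\rho<t\}}e^2\le CtS\qquad(t>0). \tag{3.3}$$
By Jensen's inequality, the same bound holds for $\int_{\{2\ell<\rho<t\}}v^2$. In $L^2(\{\rho>\ell\})$, the norms of $\nabla v$ and $(e-v)/\ell$ are at most $\|\nabla e\|$.

Since $\nabla\cdot b=-f$, on $\{\rho>\ell\}$ we have
$$\nabla\cdot\big(J(eb)-vb\big)=r+(f-Jf)v,$$
where
$$r(x)=\int\nabla j_\ell(x-y)\cdot\big(b(y)-b(x)\big)\big(e(y)-v(x)\big)\,dy.$$
Moving $J$ onto $eb$ and integrating by parts gives
$$\tfrac14(eb,\nabla\varphi)=\tfrac12\int v^2(f\psi+b\cdot\nabla\psi)-\int\psi vr-\int(f-Jf)\psi v^2. \tag{3.4}$$

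*First term.* By Lemma 5,
$$f\psi+b\cdot\nabla\psi\ge\chi-3L\mathbf 1_{\{2\ell<\rho<3\ell\}}.$$
With (3.3), the first term is at least $\frac12\|e\|^2-CL\ell S$.

*Second term.* By (2.2) and Poincaré's inequality on $B(x,\ell)$,
$$|\psi r|(x)\le CL\ell\,|B_\ell|^{-1}\int_{B(x,\ell)}|\nabla e|.$$
So the second term has modulus at most $CL\ell S$.

*Third term.* Move $1-J$ onto $\psi v^2$. Since $|\nabla\psi|\le4L/\rho$, the modulus is at most
$$C\ell\|\nabla(\psi v^2)\|_{L^1}\le CL\ell S+CL\int_{\{\rho>2\ell\}}\frac\ell\rho\,v^2.$$
Split the last integral at $\rho=C'L\ell$, with $C'$ large. The region farther from the boundary contributes at most $\frac14\|e\|^2$. By (3.3), the rest contributes at most $CL^2\ell S$.

Thus (3.4) is at least $\frac14\|e\|^2-CL^2\ell S$, which proves (3.1). ∎

The next statement applies to both exact and discrete solutions.

**Corollary 7.** *Let $q\in\mathcal A$, and suppose that for all $\varphi\in C_c^\infty(\Omega)$,*
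$$|(E\nabla u,\nabla\varphi)|\le R\big(\|\varphi\|_2+\|E\|_1\|\nabla\varphi\|_{L^\infty}\big). \tag{3.5}$$
*Then for $0<\ell\le1$,*
$$\|E\|\le C\ell^{-\kappa}(\ell^{-2}R+\ell\|E\|_1). \tag{3.6}$$
*If $s\ge1$ and $\|E\|_s\le M$, then $\|E\|\le CR^{s/(s+2)-\kappa}$.*

*Proof.* The function $e=E/a$ is uniformly bounded, and its $L^2$ and $H^1$ norms are comparable to those of $E$. Put $Z=\ell^{-2}R+\ell\|E\|_1$. Proposition 6 gives
$$\|e\|^2\le C\ell^{-\kappa}\big(Z\|e\|+\ell^{-1}R\|E\|_1\big)\le C\ell^{-\kappa}(Z\|e\|+Z^2).$$
This implies (3.6).

Insert $\|E\|_1\le C\|E\|^{1-1/s}\|E\|_s^{1/s}$ and use Young's inequality:
$$\|E\|\le C\big(\ell^{-2-\kappa}R+\ell^{s(1-\kappa)}\|E\|_s\big). \tag{3.7}$$
For $0<R\le1$ take $\ell=R^{1/(s+2)}$. For $R=0$ let $\ell\to0$. For $R>1$ the claim is trivial. ∎

*Proof of Theorem 1.* For any $w\in H^1$ and $\varphi\in C_c^\infty(\Omega)$,
$$\begin{aligned}|(q\nabla w,\nabla\varphi)|&=|(w,\ q\Delta\varphi+\nabla a\cdot\nabla\varphi+\nabla E\cdot\nabla\varphi)|\\&\le C\|w\|\big(\|\varphi\|_2+\|E\|_1\|\nabla\varphi\|_{L^\infty}\big).\end{aligned} \tag{3.8}$$
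For $w=u(q)-u$ we have $(E\nabla u,\nabla\varphi)=-(q\nabla w,\nabla\varphi)$. Apply Corollary 7 with $R=C\|w\|$. ∎

## 4. Finite elements

Assume the hypotheses of Theorem 2. Let $I_h$ denote nodal interpolation.

**Lemma 8.** *Let $q\in\mathcal A$, $g\in L^2$ and $u_h\in X_h$ satisfy $(q\nabla u_h,\nabla v_h)=(f+g,v_h)$ for all $v_h\in X_h$. Then (3.5) holds with*
$$R=C\big(\|u_h-u\|+\|g\|+h^2(1+\|E\|_1)\big).$$

*Proof.* Put $w=u_h-u$ and $\zeta=\varphi-I_h\varphi$. Subtracting the equations for $u_h$ and $u$, tested with $I_h\varphi$, gives
$$(E\nabla u,\nabla\varphi)=-(q\nabla w,\nabla\varphi)+(g,I_h\varphi)+(q\nabla w,\nabla\zeta)-(b\cdot\nabla e-fe,\zeta).$$
Bound the first term by (3.8). For the others use $b\in L^\infty$ and
$$\|\zeta\|+h\|\nabla\zeta\|\le Ch^2\|\varphi\|_2,\qquad h\|\nabla w\|\le C(\|w\|+h^2).$$
The last bound follows from the inverse inequality for $u_h-I_hu$. ∎

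### 4.1 Proof of Theorem 2(a) and (b)

If $\bar q\in\mathcal A$ satisfies (1.4), the energy estimate gives
$$\|u_h(\bar q)-u_h(a)\|_1\le C\|\bar q-a\|\|\nabla u\|_{L^\infty}+C\|\bar q-a\|_{L^\infty}\|u_h(a)-u\|_1\le Ch^2.$$
Together with the usual $L^2$ Galerkin estimate, this yields
$$\|u_h(\bar q)-z\|\le C\delta. \tag{4.1}$$

For (b), comparison with $\bar q$ shows that any minimizer $q$ has $\|q\|_s\le C$ and $\|u_h(q)-u\|\le C\delta$. Lemma 8 and Corollary 7 finish the proof.

For (a), take $\bar q=I_ha$, and put $E=q_h^*-a$ and $w=u_h(q_h^*)-u$. Green's formula and the trace inequality give
$$|(\nabla a,\nabla v)|\le C\|v\|^\nu\|v\|_1^{1-\nu}\qquad(v\in H^1).$$
Here $\nu=1/2$ in general, and $\nu=1$ if $\partial_na=0$.

Minimality and (4.1) give $\|E\|_1\le C$. Expanding both penalties around $a$, they also give
$$\|w\|^2+\gamma\|\nabla E\|^2\le C\delta^2+C\gamma\big(h^{1+\nu}+\|E\|^\nu\|E\|_1^{1-\nu}\big). \tag{4.2}$$
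Set $\ell=\gamma^{1/6}$ and $Z=\ell^{-2}(\|w\|+\delta)+\ell\|\nabla E\|$. We may assume that $\ell$ is small. Lemma 8 and (3.6), after absorbing $C\ell^{1-\kappa}\|E\|$, give
$$\|E\|\le C\ell^{-\kappa}Z,\qquad\|E\|_1\le C\ell^{-1}Z.$$
Divide (4.2) by $\ell^4$ and use $h\le C\ell$:
$$Z^2\le C\big(\delta^2\ell^{-4}+\ell^{2+2\nu}+\ell^{1+\nu-\kappa}Z\big).$$
Therefore $\|E\|\le C\ell^{-2\kappa}(\delta\ell^{-2}+\ell^{1+\nu})$, which proves (a). ∎

### 4.2 The parabolic problem

Let $\partial_ty+A_ay=F$ on $(0,T)$, with zero boundary values and $y(0)=y_0$. As in [JZ], assume $a\in H^2\cap W^{1,\infty}$ and
$$y_0\in H^2\cap H_0^1\cap W^{1,\infty},\qquad F\in L^\infty(\Omega\times(0,T))\cap W^{2,1}(0,T;L^2).$$
The data satisfy $\|z-y\|_{L^2(T_0,T;L^2)}\le\delta$, where $T_0<T$.

Let $y_h^n(q)$ be the backward Euler Galerkin solution, started from the $L^2$ projection of $y_0$. The step is $\tau\le C\delta$, and $T_0$ is one of the nodes $t_n=n\tau$. The scheme replaces the misfit in (1.1) by $\tau\sum\|y_h^n(q)-z_n\|^2$. The sum runs over $T_0<t_n\le T$, and $z_n$ is the mean of $z$ on $(t_{n-1},t_n)$.

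Our positivity hypothesis is that, for some $\theta\in C_c^\infty(T_0,T)$,
$$f:=\int\theta\,(F-\partial_ty)\,dt\ge c_f>0.$$
It holds under the sufficient conditions of [JZ, §4.3], which give $F\ge c>0$ and $\partial_ty\le0$.

*Proof of Theorem 2(c).* Lemmas 4.1 and 4.3 of [JZ] state that
$$\tau\sum\|z_n-y(t_n)\|^2\le C(\tau^2+\delta^2),\qquad\tau\sum\|y_h^n(I_ha)-y(t_n)\|^2\le C(\tau^2+h^4).$$
Write $y_h^n=y_h^n(q_h^*)$. Then $\|E\|_1\le C$, and (4.2) holds with $\|w\|^2$ replaced by $\mathsf w^2=\tau\sum\|y_h^n-y(t_n)\|^2$.

Put $u=\int\theta y\,dt$. Then $A_au=f=\int(\theta F+\theta'y)\,dt$, and $f$ is bounded by the maximum principle. Let $\theta_n=\theta(t_n)$, with $\tau$ small. Summation by parts shows that $u_h=\tau\sum\theta_ny_h^n$ satisfies the hypothesis of Lemma 8, with
$$f+g=\tau\sum\theta_nF(t_n)+\sum(\theta_{n+1}-\theta_n)y_h^n.$$
Both $F$ and $y$ are Lipschitz in time with values in $L^2$. Hence $\|u_h-u\|+\|g\|\le C(\mathsf w+\tau)$. The proof of (a) now applies with $\mathsf w$ in place of $\|w\|$. ∎

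## 5. White noise

Assume the hypotheses of Theorem 3. Then (S) holds uniformly over $\mathcal Q$. Define the linearized forward map and a Hilbert norm on $H^s$ by
$$DE=A_a^{-1}\nabla\cdot(E\nabla u),\qquad |E|_*^2=\ell^{-4}\|DE\|^2+\ell^{2s}\|E\|_s^2.$$
We have $(E\nabla u,\nabla\varphi)=-(DE,A_a\varphi)$. Proposition 6 and interpolation therefore give
$$\|E\|_j\le C\ell^{-j}|E|_*\qquad(0\le j\le s). \tag{5.1}$$
If $a+E\in\mathcal B$, then by (3.7) the same holds with $u(a+E)-u$ in place of $DE$.

By (5.1) and the Gagliardo–Nirenberg inequality,
$$|E(x)|^2\le C\ell^{-d}|E|_*^2. \tag{5.2}$$
The next lemma gains one power of $\ell$ at most points.

**Lemma 9.** *There is $C_1$ such that, if $u(x)\ge C_1\ell$ and $|b(x)|\ge C_1\ell$, then*
$$|E(x)|^2\le C\ell^{1-d}|b(x)|^{-1}|E|_*^2.$$

*Proof.* Normalize $|E|_*=1$. Choose a kernel in $C_c^\infty(B_1)$ with integral one and vanishing moments of orders $1,\dots,s-1$. Let $k_j$ be its rescaling to width $\lambda_j=2^{-j}\ell$, with integral one. Let $K_j$ be convolution with $k_j$, and put $K_{-1}=0$ and $v_j=(K_j-K_{j-1})e$.

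Telescoping gives $e(x)=\sum_{j\ge0}(K_j+K_{j-1})v_j(x)$. Hence
$$|e(x)|\le C\sum_{j\ge0}\lambda_j^{-d/2}\|v_j\|_{L^2(B(x,2\lambda_j))}. \tag{5.3}$$

Let $\Omega'=\{\rho>\ell\}$. By (5.1), $\|v_j\|_{L^2(\Omega')}\le C2^{-js}$. For $x'\in\Omega'$,
$$b\cdot\nabla K_je(x')=K_j(A_aDE)(x')+\int\nabla k_j(x'-y)\cdot(b(x')-b(y))e(y)\,dy.$$
Move $A_a$ onto the kernel and use that $b$ is Lipschitz. This gives
$$\|b\cdot\nabla v_j\|_{L^2(\Omega')}\le C(\lambda_j^{-2}\|DE\|+\|e\|)\le C4^j.$$

For large $C_1$, on $B(x,2\lambda_j)$ we have $|\nabla u|\asymp|b(x)|$ and $|u-u(x)|<\Lambda:=C\lambda_j|b(x)|$. Let $\Phi$ rise linearly from $0$ to $1$ on $[u(x)-\Lambda,u(x)+\Lambda]$ and be constant on either side. Since $u\le C\rho$, the function $\Phi(u)$ has compact support in $\Omega'$ if $C_1$ is large. Therefore
$$\frac{c|b(x)|}{\lambda_j}\int_{B(x,2\lambda_j)}v_j^2\le\int v_j^2\,b\cdot\nabla\Phi(u)=\int\Phi(u)\big(fv_j^2-2v_j\,b\cdot\nabla v_j\big)\le C2^{j(2-s)}.$$
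Insert this in (5.3). The resulting series $\sum_j2^{j(d+1-s)/2}$ converges. ∎

*Proof of Theorem 3.* Both choices of $\ell$ satisfy $\varepsilon\le\ell^{s+(d+3)/2}\le\ell^{s+k+1/2}$. With $w=u(a+E)-u$, the functional equals, up to a constant,
$$\mathcal J(E)=\|w\|^2-2\varepsilon W(w)+\ell^{2s+4}\|a+E\|_s^2.$$
Let $\mathcal J_0$ be the same expression with $DE$ in place of $w$. Let $E_0$ minimize $\mathcal J_0$ over all of $H^s$, and put $\hat E=\hat q-a$.

**Step 1: the linear problem.** The Euler equation is
$$\langle E_0,v\rangle_*=\varepsilon\ell^{-4}W(Dv)-\ell^{2s}(a,v)_{H^s}.$$
Hence $|\mathbb EE_0|_*\le M\ell^s$. If $v_x$ represents evaluation at $x$ in the $*$ inner product, then
$$\operatorname{Var}E_0(x)=\varepsilon^2\ell^{-8}\|Dv_x\|^2\le\varepsilon^2\ell^{-4}|v_x|_*^2.$$
Hopf's lemma gives $u\ge c\rho$, so $|\{u<C_1\ell\}|\le C\ell$. Use Lemma 9 where it applies and (5.2) elsewhere. We obtain
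$$\mathbb E\|E_0\|^2\le C\ell^{2s}+C\varepsilon^2\ell^{-d-3}\int_\Omega\frac{dx}{|b|+\ell}. \tag{5.4}$$

The integral is at most $C\log(2/\ell)$. Indeed, $b$ has a uniformly $C^2$ extension to $\mathbb R^d$, and $\nabla\cdot b\le-c_f$ in $\Omega$. So $\overline\Omega$ is covered by boundedly many cubes, on each of which $\partial_ib_i\le-c_f/(2d)$ for some $i$. Fubini's theorem then gives $|\{|b|<t\}|\le Ct$.

In both cases of the theorem it follows that $\mathbb E\|E_0\|^2\le C\ell^{2s}$.

**Step 2: a crude bound.** The embedding $H^k\subset L^2$ is Hilbert–Schmidt. Hence $|W(g)|\le\Xi\|g\|_k$, where the random variable $\Xi\ge1$ has all moments finite.

For $q=a+E\in\mathcal B$ we have the exact identities
$$w=A_q^{-1}\nabla\cdot(E\nabla u),\qquad r:=w-DE=A_a^{-1}\nabla\cdot(E\nabla w).$$
Functions in $H^k$ are multipliers of $H^j$ for $0\le j\le k$. For these $j$, elliptic regularity therefore gives
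$$\|w\|_{j+1}+\|DE\|_{j+1}\le C\|E\|_j,\qquad\|r\|_{j+1}\le C\|E\|_k\|E\|_j. \tag{5.5}$$
The bound on $DE$ holds for every $E\in H^s$.

At $E=\hat E$, put $X^2=\ell^{-4}\|w\|^2+\ell^{2s}\|E\|_s^2$. The inequality $\mathcal J(\hat E)\le\mathcal J(0)$, with (5.1) and (5.5), gives
$$X^2\le C\ell^{2s}+C\varepsilon\Xi\ell^{-k-3}X.$$
Thus $X\le X_0:=C\Xi\ell^{s-5/2}$. The same argument gives $|E_0|_*\le X_0$.

**Step 3: the nonlinearity is negligible.** By (5.1), $\|E_0\|_{k+1}\le C\Xi\ell$. So $a+E_0\in\mathcal B$ on the event $\{\Xi\le c/\ell\}$. On this event, at both $\hat E$ and $E_0$,
$$\|r\|\le C\ell^{-k}X_0^2,\qquad\|r\|_k\le C\ell^{1-2k}X_0^2.$$
Since $s\ge k+10$, at both points we have
$$\begin{aligned}|\mathcal J-\mathcal J_0|&\le\|r\|(2\ell^2X_0+\|r\|)+2\varepsilon\Xi\|r\|_k\\&\le C\Xi^4\big(\ell^{3s-k-11/2}+\ell^{4s-2k-10}\big)\le C\Xi^4\ell^{2s+4}.\end{aligned}$$
As $\mathcal J(\hat E)\le\mathcal J(E_0)$, it follows that
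$$\ell^4|\hat E-E_0|_*^2=\mathcal J_0(\hat E)-\mathcal J_0(E_0)\le C\Xi^4\ell^{2s+4}.$$
So $\|\hat E-E_0\|\le C\Xi^2\ell^s$ on this event. Its complement has probability $O(\ell^{2s})$, and $\|\hat E\|\le3M$ always. With Step 1 this gives $\mathbb E\|\hat E\|^2\le C\ell^{2s}$. ∎

## 6. Lower bounds

The solution $u$ is smooth on the ball in Theorem 4. Since $f>0$, the field $b$ is nonzero somewhere in that ball. Choose local coordinates $(t,y)\in\mathbb R\times\mathbb R^{d-1}$ there in which $b\cdot\nabla=\partial_t$.

Fix a nonzero bump function $\chi(t)$ of small support and a nonzero $\zeta\in C_c^\infty((0,1)^{d-1})$. For $\omega\in\{0,1\}^n$ and small $\eta>0$, put
$$e_\omega=\chi(t)\sum_i\omega_i(\partial_1^2\zeta)(y/\ell-i),\qquad q_\omega=a(1+\eta\ell^se_\omega).$$
The sum runs over the $n\asymp\ell^{1-d}$ lattice points $i$ with $\ell i$ in a small fixed cube.

For small $\ell$, the $q_\omega$ are admissible and uniformly Lipschitz. Moreover,
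$$\|q_\omega-a\|_s\le C\eta,\qquad\|q_\omega-q_{\omega'}\|^2\asymp\eta^2\ell^{2s}\,\frac{\#\{i:\omega_i\ne\omega_i'\}}{n}. \tag{6.1}$$
We also have $|b\cdot\nabla e_\omega|\le C$ and
$$\nabla\cdot(e_\omega b)=\ell^2(\chi'-f\chi)\,\partial_{y_1}^2\sum_i\omega_i\zeta(y/\ell-i).$$
Two integrations by parts in $y_1$ give $|(e_\omega b,\nabla\psi)|\le C\ell^2\|\psi\|_2$ for $\psi\in H^2$. Since $A_{q_\omega}(u(q_\omega)-u)=\eta\ell^s\nabla\cdot(e_\omega b)$, duality yields
$$\|u(q_\omega)-u\|\le C_2\eta\ell^{s+2}. \tag{6.2}$$

**Proof of Theorem 4(a).** Take all $\omega_i=1$ and $C_2\eta\ell^{s+2}=\delta$. The data $z=u$ are then admissible for both $a$ and $q_\omega$. ∎

**Proof of Theorem 4(c).** The Varshamov–Gilbert lemma [T, Lemma 2.9] gives at least $2^{n/8}$ words, together with $0$, at mutual Hamming distance at least $n/8$. By (6.1), the corresponding coefficients are $c\eta\ell^s$-separated. By (6.2), each data law has Kullback–Leibler divergence at most $C\eta^2\ell^{2s+4}/\varepsilon^2$ from the law under $a$.

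Fano's method [T, Theorem 2.5] therefore gives risk at least $c\eta^2\ell^{2s}$ whenever
$$\eta^2\ell^{2s+4}\le cn\varepsilon^2. \tag{6.3}$$
Take $\ell^{2s+d+3}=\varepsilon^2$ and $\eta$ small.

On a shell with constant $a$ and $f$, the field $b$ is radial and vanishes on a sphere $|x|=r_0$. Use $t=|x|-r_0$ and local angular coordinates $y$, so that $|b|\le C|t|$. Take $\chi\in C_c^\infty(1,2)$. Replace the single profile by the disjointly supported profiles
$$m^{-1/2}2^{j/2}\chi(2^jt),\qquad\ell^{1/2}\le2^{-j}\le\ell^{1/4},$$
where $m\asymp\log(1/\ell)$ is their number. Give each pair $(i,j)$ its own digit.

Because $|b|\le C|t|$, each profile and its derivative along $b$ have $L^2$ norm $O(m^{-1/2})$. Hence (6.1) and (6.2) still hold, now with $n\asymp\ell^{1-d}\log(1/\ell)$. Condition (6.3) then allows $\ell^{2s+d+3}=\varepsilon^2\log(1/\varepsilon)$. ∎

**Proof of Theorem 4(b).** Take $s=1$ and all $\omega_i=1$. Write $e=e_\omega$, $\tilde q=q_\omega$ and $\tilde E=\tilde q-a$. Choose
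$$C_2\eta\ell^3=\delta,\qquad z=\tilde u:=u(\tilde q),\qquad h^2\le\eta\delta.$$
Constants below are independent of $\eta$, and $o(1)$ refers to $\delta\to0$ with $\eta$ fixed. By (6.2), $\|z-u\|\le\delta$. Interpolation gives $\|\tilde u-u\|_1\le C\delta^{1/2}$.

Let $\Pi_h$ be Carstensen's quasi-interpolant [C]. In terms of the nodal basis $\lambda_i$, it is $\Pi_hv=\sum_iv_i\lambda_i$ with $v_i=(v,\lambda_i)/(1,\lambda_i)$. It is local and $W^{1,\infty}$-stable, and
$$\|v-\Pi_hv\|_{L^\infty}\le Ch\|\nabla v\|_{L^\infty},\qquad|(v-\Pi_hv,g)|\le Ch^2\|v\|_1\|g\|_1.$$
The second bound follows from $(v-\Pi_hv,g)=\sum_i\int\lambda_i(v-v_i)(g-g_i)$.

The function $\bar q=I_ha+\Pi_h\tilde E$ is admissible and uniformly Lipschitz. Since $u$ is smooth near the support of $\tilde E$,
$$|((\bar q-\tilde q)\nabla\tilde u,\nabla\psi)|\le C\big(h^2+h\|\tilde u-u\|_1\big)\|\psi\|_2.$$
Duality and the $L^2$ Galerkin estimate give $\|u_h(\bar q)-z\|\le C\eta^{1/2}\delta$. Also $\|\nabla\bar q\|\le\|\nabla a\|+C\eta+o(1)$.

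By Theorem 2(a) and its proof, $q_h^*\to a$ weakly in $H^1$. Hence $\|\nabla q_h^*\|\ge\|\nabla a\|-o(1)$. For small $\delta$, minimality now gives
$$\|u_h(q_h^*)-\tilde u\|\le C\eta^{1/2}\delta.$$
Apply Lemma 8 with true coefficient $\tilde q$ and test function $e$:
$$|((q_h^*-\tilde q)\nabla\tilde u,\nabla e)|\le C\eta^{1/2}\delta\ell^{-2}\le C\eta^{3/2}\ell.$$
Replacing $\tilde u$ by $u$ costs at most
$$C\delta^{1/2}\ell^{-1}\|q_h^*-\tilde q\|=o(1)\big(\|q_h^*-a\|+\ell\big).$$
On the other hand,
$$(\tilde E\nabla u,\nabla e)=\tfrac12\eta\ell\int fe^2\ge c\eta\ell,\qquad|((q_h^*-a)\nabla u,\nabla e)|\le C\|q_h^*-a\|.$$
Therefore $C\|q_h^*-a\|\ge(c\eta-C\eta^{3/2}-o(1))\ell$. Fix $\eta$ small and recall that $\ell\asymp\delta^{1/3}$. ∎

**Remark ($H^1$ data).** Using (3.2) with $i=1$, the proof of Theorem 1 gives
$$\|q-a\|\le C\|u(q)-u\|_1^{s/(s+1)-\kappa}\qquad\text{when }\|q-a\|_s\le M.$$
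One integration by parts in place of two gives $\|u(q_\omega)-u\|_1\le C\ell^{s+1}$, so this exponent is also optimal. Thus, on convex domains with $f$ smooth on some ball and $s>1+d/2$, the supremal exponent asked for in [B+, open problem (ii)] is $s/(s+1)$.
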